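# Scaling and Decoherence in the Matrix Lorenz System of Dissipative Nambu Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract**

Within dissipative Nambu mechanics, Axenides and Floratos showed that the Lorenz system with dissipation strength $\epsilon$ depends on the Reynolds number $r$ only through $r/\epsilon^2$. They asked whether weak dissipation can suppress decoherence in its $N\times N$ matrix version. We extend their scaling diagram to matrices and answer this question by means of the parabola $r=r_*\epsilon^2$, where $r_*=1+4b(\sigma+1)/(2\sigma-b)$. For every $N\ge3$ and $r\ge40(b+2)^{3/2}\epsilon^2$, the commutators of all solutions tend to zero if and only if $2\sigma\le b$ or $r\le r_*\epsilon^2$. For the standard values $\sigma=10$, $b=8/3$, the same parabola, $r_*=101/13$, marks a sharp transition in the spin one sector. Below it an open set of solutions decoheres. Everywhere above it, including the chaotic range, the normalized commutators of almost every solution fail to tend to zero.

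**Contents**

1. Introduction
2. Critical Points and Rotating Solutions of the Matrix Lorenz System
3. The Decoherence Parabola at Weak Dissipation
4. On the Spin One Lorenz System
5. Conclusions-Open Problems

## 1 Introduction

Dissipative Nambu mechanics writes a flow in $R^3$ as a volume preserving part plus a gradient [1]. In [2] Axenides and Floratos gave the gradient a variable strength $\epsilon$. For the Lorenz system this reads

$$\dot{\vec x}=\vec\nabla H_1\times\vec\nabla H_2-\epsilon\,(\sigma x,\,y,\,bz),\qquad H_1=\tfrac12\left(y^2+(z-r)^2\right),\quad H_2=\sigma z-\tfrac12x^2. \tag{1.1}$$

Their main result is that all systems on a parabola $r/\epsilon^2=\text{const}$ are related by rescaling. Weak dissipation is therefore the large $r$ regime studied in [3,4,5].

The quantized system of [1] replaces the coordinates by Hermitian $N\times N$ matrices, with the symmetric product $X\circ Y=\frac12(XY+YX)$:

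$$\dot X=\sigma(Y-\epsilon X),\qquad \dot Y=rX-X\circ Z-\epsilon Y,\qquad \dot Z=X\circ Y-\epsilon bZ. \tag{1.2}$$

All four parameters are positive. The scaling of [2] carries over by substitution. If $(X',Y',Z')$ solves eq. (1.2) at the point $(r/\epsilon^2,1)$ of the $r$-$\epsilon$ plane, then

$$X(t)=\epsilon X'(\epsilon t),\qquad Y(t)=\epsilon^2Y'(\epsilon t),\qquad Z(t)=\epsilon^2Z'(\epsilon t) \tag{1.3}$$

solves it at $(r,\epsilon)$.

We say that a solution *decoheres* if $[X,Y]$, $[X,Z]$ and $[Y,Z]$ tend to zero as $t\to\infty$. Rel. (1.3) shows that decoherence can be slowed down by moving along a parabola. It does not tell us on which parabolas decoherence occurs, and its suppression was left as an open problem in [2].

The earlier evidence known to us is numerical. Ref. [6] reports rapid decoherence unless the dissipation is weak, and [7] studies the $u(2)$ system. The spin one sector used below is also a case of the isotropic $j=1\to j=0$ laser model. Linear polarization instabilities and rotating states are known for that model [8,9,10], and the local calculations of section 2 are their counterparts.

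The new results are global. In section 3 we prove that at weak dissipation no solution, of any matrix size, escapes decoherence before the linear threshold is reached. In section 4 we prove that beyond the threshold almost no spin one solution becomes classical, whether the classical motion is stationary, periodic or chaotic.

By rel. (1.3) we set $\epsilon=1$ in all derivations. We write

$$\gamma=\sigma+1,\qquad \kappa=\sigma-\frac b2,\qquad c^2=b(r-1),\qquad r_*=1+\frac{2b\gamma}{\kappa}\quad(\kappa>0). \tag{1.4}$$

The Hilbert-Schmidt product and norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$. The operator norm is $|\cdot|_\infty$.

## 2 Critical Points and Rotating Solutions of the Matrix Lorenz System

We first need bounds that do not depend on $N$. The matrix $\Omega=Z-r+iY$ obeys

$$\dot\Omega=-iX\circ\Omega-\tfrac{b+1}2\,\Omega-\tfrac{b-1}2\,\Omega^\dagger-br .$$

The first term generates left and right multiplication by unitaries, which preserves $|\Omega|_\infty$. The upper derivative of $|\Omega|_\infty$ is thus at most $br-\min(1,b)|\Omega|_\infty$. Hence all solutions are bounded for $t\ge0$, and

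$$\limsup|Z-r+iY|_\infty\le r\max(1,b). \tag{2.1}$$

The matrix Nambu Hamiltonian $H=\sigma Z-\frac12X^2$ obeys

$$\dot H=\kappa X^2-bH. \tag{2.2}$$

For $\kappa>0$ it follows that

$$H\ge-O(e^{-bt}),\qquad \limsup|X|_\infty^2<2\sigma(b+2)r. \tag{2.3}$$

The critical points satisfy $Y=X$, $Z=X^2/b$ and $X^3=c^2X$, so they are commuting triples.

Next we implement the classical reflection $(x,y,z)\to(-x,-y,z)$ by a diagonal matrix $J$, with $n_+$ entries $+1$ and $n_-$ entries $-1$. The triples with

$$JXJ=-X,\qquad JYJ=-Y,\qquad JZJ=Z$$

form an invariant linear space, which we call the sector $(n_+,n_-)$. If $S_1,S_2,S_3$ are the generators of integer spin $j$, the sector $(j+1,j)$ contains the fuzzy ellipsoids

$$X=k_1S_1,\qquad Y=k_2S_2,\qquad Z=k_3S_3+k_0,\qquad k_1k_2k_3\ne0. \tag{2.4}$$

The spin one sector $(2,1)$ has real dimension 13. In it

$$X=\begin{pmatrix}0&x\\x^\dagger&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&y\\y^\dagger&0\end{pmatrix},\qquad Z=\begin{pmatrix}W&0\\0&z\end{pmatrix},$$

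with $x,y\in C^2$, and eq. (1.2) becomes

$$\begin{aligned}\dot x&=\sigma(y-x),&\dot y&=rx-y-\tfrac12(z+W)x,\\ \dot W&=\tfrac12(xy^\dagger+yx^\dagger)-bW,&\qquad\dot z&=\operatorname{Re}x^\dagger y-bz.\end{aligned} \tag{2.5}$$

Let $\kappa>0$ and $r>1$. The origin is a hyperbolic saddle. The other critical points of eq. (2.5) form a 3-sphere, the unitary orbit of $x=y=(c,0)$, $W=\operatorname{diag}(r-1,0)$, $z=r-1$. The linearization at this point splits into four blocks:

- The variables $\operatorname{Re}x_1$, $\operatorname{Re}y_1$, $\frac12(W_{11}+z)$ give the classical linearization.
- The variables $\operatorname{Im}x_1$, $\operatorname{Im}y_1$ give the eigenvalues $0$ and $-\gamma$.
- The variables $W_{22}$, $W_{11}-z$ each give $-b$.
- The complex variables $x_2,y_2,W_{21}$ give the characteristic polynomial

$$\lambda\left[\lambda^2+(\gamma+b)\lambda+\tfrac\kappa2(r_*-r)\right]. \tag{2.6}$$

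The three real zero modes are tangent to the sphere. The classical block loses stability only if $\sigma>b+1$, and then at $r=1+\gamma(\gamma+b)/(\sigma-b-1)$ [4]. This exceeds $r_*$, because

$$(\gamma+b)(2\sigma-b)-4b(\sigma-b-1)=2\sigma^2-3b\sigma+3b^2+2\sigma+3b>0 .$$

So for $1<r<r_*$ the sphere attracts an open set of solutions, while for $r>r_*$ it has a positive eigenvalue.

For $r>r_*$ we try

$$x=a\,(e^{i\omega t},e^{-i\omega t}),\qquad y=x+\frac{\dot x}{\sigma},\qquad W_{11}=W_{22}=\frac z2=\frac{a^2}b,\qquad W_{12}=\frac{a^2(\sigma+i\omega)}{\sigma(b+2i\omega)}e^{2i\omega t}.$$

The equations for $x$, $W$ and $z$ hold identically. The one for $y$ reduces to

$$(1+i\omega)(\sigma+i\omega)=\sigma r-\frac{3\sigma a^2}{2b}-\frac{a^2}2\,\frac{\sigma+i\omega}{b+2i\omega}.$$

Solving its imaginary and real parts and restoring $\epsilon$, we find

$$a^2=\frac\gamma\kappa(b^2\epsilon^2+4\omega^2),\qquad \omega^2=\frac{\sigma\kappa b\,(r-r_*\epsilon^2)}{\gamma(6\sigma+b)-\kappa b},\qquad [X,Y]=-\frac{2ia^2\omega}{\sigma}\operatorname{diag}(1,-1,0). \tag{2.7}$$

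After adding a zero block, this gives a periodic solution with a constant nonzero commutator for every $N\ge3$ and every $r>r_*\epsilon^2$.

## 3 The Decoherence Parabola at Weak Dissipation

We turn to the converse, for arbitrary $N$ and with no symmetry imposed. In terms of $V=\dot X$ and $Q=\dot H=\sigma(X^2-bZ)$, eq. (1.2) reads

$$\dot V=-\gamma V+\frac\sigma bX(c^2-X^2)+\frac1bX\circ Q,\qquad \dot Q=-bQ+2\kappa X\circ V. \tag{3.1}$$

If $V,Q\to0$, then $Y-X\to0$ and $Z-X^2/b\to0$, so the solution decoheres.

The function $E=\frac12|V|^2+\frac\sigma{4b}|X^2-c^2|^2$ satisfies $\dot E=-\gamma|V|^2+\frac1b\langle X\circ V,Q\rangle$. For $\kappa\neq0$ we obtain

$$\frac d{dt}\left(E-\frac{|Q|^2}{4\kappa b}\right)=-\gamma|V|^2+\frac{|Q|^2}{2\kappa}. \tag{3.2}$$

For $\kappa<0$ this makes $V$ and $Q$ square integrable. The same holds for $\kappa=0$, where $Q$ decays exponentially. Both have bounded derivatives, so they tend to zero. Every solution therefore decoheres when $2\sigma\le b$. This is the matrix form of a classical Lyapunov argument [11].

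For $\kappa>0$ the two terms of rel. (3.2) compete. Assume

$$40(b+2)^{3/2}\le r\le r_*. \tag{3.3}$$

The second inequality says $\kappa c^2\le2b^2\gamma$. Together with $\sigma>b$ it would give $r<4b+5$, so $\sigma\le b$. Put $M=2\sqrt{b+2}$. By rel. (2.3), $\limsup|X|_\infty<Mc$.

The idea is to compare $X^2$ with $c\sqrt{X^2}$. The two agree at every critical point, and the Lipschitz constant $c$ of the latter produces exactly the threshold $r_*$. We define

$$P=\sqrt{X^2},\qquad e=P^2-cP,\qquad R=\frac Q\kappa-e=cP-\frac b\kappa H,\qquad D=\frac cb\dot P-R. \tag{3.4}$$

By eq. (2.2), from some time $t_0$ on,

$$|P|_\infty\le Mc,\qquad |R|_\infty\le M^2c^2,\qquad \dot R=b(D-e). \tag{3.5}$$

These derivatives are legitimate. Since $X(t)$ is analytic, its rank is constant off a discrete set of times. Off that set $P$ is smooth, $P\circ\dot P=X\circ V$, and the diagonal blocks of $V$ and $\dot P$ on $\ker X$ vanish. In an eigenbasis of $X$, with eigenvalues $\xi_i$, the remaining entries satisfy

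$$\dot P_{ij}=\eta_{ij}V_{ij},\qquad \eta_{ij}=\frac{\xi_i+\xi_j}{|\xi_i|+|\xi_j|}\in[-1,1]. \tag{3.6}$$

In particular $P$ is Lipschitz in time.

Let $(F,F')=\int_{t_0}^T\langle F,F'\rangle\,dt$ and $\|F\|^2=(F,F)$. The sign $\simeq$ denotes equality up to terms bounded as $T\to\infty$. Set

$$\mathcal E=\|e\|,\qquad S=\|V\|^2-\|\dot P\|^2\ge0 .$$

Rel. (3.2) gives $\|R+e\|^2\simeq\frac{2\gamma}\kappa\|V\|^2\ge\frac{c^2}{b^2}\|V\|^2$. By definition $\|R+D\|^2=\frac{c^2}{b^2}\|\dot P\|^2$, and by rel. (3.5), $(R,D-e)\simeq0$. Subtracting,

$$\|D\|^2+\frac{c^2}{b^2}S\le\mathcal E^2+O(1). \tag{3.7}$$

We show that $\mathcal E$ stays bounded. Suppose instead that $\mathcal E\to\infty$, and let $\lesssim$ denote inequality up to a factor $1+o(1)$. Then $\|D\|\lesssim\mathcal E$ and $\|\dot R\|\lesssim2b\mathcal E$.

First we estimate $R$. An integration by parts gives

$$\|R^2\|^2=\left(R^3,\tfrac cb\dot P-D\right)\simeq-\tfrac cb\left(\tfrac d{dt}R^3,P\right)-(R^3,D).$$

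By Hölder's inequality for traces, the right side is at most $\|R^2\|\left(3Mc^2\|\dot R\|/b+M^2c^2\|D\|\right)$. Therefore

$$\|R^2\|\lesssim7M^2c^2\mathcal E,\qquad \|\dot P\circ R\|=\tfrac bc\|R^2+D\circ R\|\lesssim8M^2bc\,\mathcal E. \tag{3.8}$$

Secondly we estimate $\dot e=\Lambda\circ\dot P$, where $\Lambda=2P-c$ and $|\Lambda|_\infty\le2Mc$. We have

$$\|\dot e\|^2=\tfrac bc\big(\dot e,\Lambda\circ(R+D)\big)\simeq\tfrac bc\left[(\dot e,\Lambda\circ D)-(e,\Lambda\circ\dot R)-2(e,\dot P\circ R)\right].$$

Thus $\|\dot e\|^2\lesssim2Mb\,\mathcal E\|\dot e\|+20M^2b^2\mathcal E^2$, which implies $\|\dot e\|\lesssim6Mb\,\mathcal E$. Consequently

$$(\dot e,\dot P)\simeq\tfrac bc\left[(\dot e,D)-(e,\dot R)\right]\lesssim\frac{8Mb^2}c\,\mathcal E^2. \tag{3.9}$$

Thirdly we pair the first of eqs. (3.1) with $g=cX-X\circ P$. Both $\langle g,V\rangle$ and $\langle Pe,\dot P\rangle$ are derivatives of bounded functions. Using $Q/\kappa=\frac cb\dot P+e-D$, we get

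$$\sigma c\,\mathcal E^2+\tfrac b2(Pe,e)\simeq-\kappa(Pe,D)-b(\dot g,V), \tag{3.10}$$

where $(Pe,e)\ge0$. With $p_{ij}=\frac12(|\xi_i|+|\xi_j|)$, rel. (3.6) gives

$$-\dot g_{ij}=\left[p_{ij}(1+\eta_{ij}^2)-c\right]V_{ij},\qquad \dot e_{ij}=(2p_{ij}-c)\eta_{ij}V_{ij}.$$

Hence

$$-(\dot g,V)-(\dot e,\dot P)=\int_{t_0}^T\sum_{i,j}(p_{ij}-c)(1-\eta_{ij}^2)|V_{ij}|^2dt\le McS. \tag{3.11}$$

We insert rels. (3.7), (3.9) and (3.11) in (3.10) and divide by $\mathcal E^2$. The result is $\sigma c\le\kappa Mc+9Mb^3/c$. Since $\kappa c^2\le2b^2\gamma$ and $b<2\sigma$,

$$r-1\le\frac{Mb}\sigma(2\gamma+9b)\le(40b+8)\sqrt{b+2}.$$

This contradicts rel. (3.3).

So $\mathcal E$ is bounded. By rel. (3.7) and the estimate preceding (3.8), $\|D\|$, $S$ and $\|R^2\|$ are bounded too. The Lipschitz functions $e$ and $R$ then tend to zero, and so does $Q$. Moreover

$$\int_t^{t+1}|V|^2=\int_t^{t+1}\left(|V|^2-|\dot P|^2\right)+\frac{b^2}{c^2}\int_t^{t+1}|R+D|^2\to0 ,$$

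so the Lipschitz function $V$ tends to zero. Combining this with the case $\kappa\le0$ and the solutions (2.7), we arrive at our first main result.

> **Let $N\ge3$ and $r\ge40(b+2)^{3/2}\epsilon^2$. Every solution of the matrix Lorenz system (1.2) decoheres if and only if**
> $$(2\sigma-b)(r-\epsilon^2)\le4b(\sigma+1)\epsilon^2. \tag{3.12}$$

We add two remarks. The sufficiency of rel. (3.12) was proved for all $N\geq1$, and it includes the critical parabola itself.

Also, the restriction to weak dissipation can be dropped on an open set of $(\sigma,b)$. For $\kappa>0$, eq. (3.1) gives $b\|Q\|\le2\kappa\sup_{t\ge t_0}|X|_\infty\|V\|+O(1)$. With rels. (2.3) and (3.2), this forces decoherence whenever $4\kappa(b+2)r\le b^2$. So if $0<2\sigma-b\le b^2/\left(80(b+2)^{5/2}\right)$, the criterion (3.12) is exact for all $r$ and $\epsilon$.

## 4 On the Spin One Lorenz System

The solutions (2.7) are special, so we now ask what typical solutions of eq. (2.5) do. We treat two ranges of parameters:

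$$\begin{aligned}&\text{(A)}\quad b<2,\quad 2\sigma>b,\quad r>\frac{(2\sigma+b)(2+b)}{(2\sigma-b)\min(b,2-b)};\\ &\text{(B)}\quad \sigma=10,\quad b=\tfrac83,\quad r>r_*=\tfrac{101}{13}.\end{aligned} \tag{4.1}$$

For $b=1$ the bound in (A) equals $r_*$. In both ranges $\kappa>0$, $\gamma>b$ and $r>1$.

Lorenz orbits may pass arbitrarily close to the origin, where commutators are small simply because the matrices are. We therefore use the normalized commutator

$$\mathcal K=\frac{|[X,Z]|+|[Y,Z]|}{(|X|+|Y|)\,|Z|}. \tag{4.2}$$

The condition $\mathcal K\to0$ is invariant under rel. (1.3). It implies decoherence, because $\frac d{dt}[X,Y]=-\gamma[X,Y]-X\circ[X,Z]$.

For solutions that stay away from the origin the two notions agree. Indeed, a limit point with $X=Y=0$ flows to the origin. A limit point with $Z=0$ has $H=0$, and by eq. (2.2) it is the origin. So for such solutions the denominator in rel. (4.2) is eventually bounded below.

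Consider a solution of eq. (2.5) that has $\mathcal K\to0$ and does not converge to the origin. We shall find that it approaches the commuting triples too fast for such solutions to fill a positive volume.

**The transverse equation.** Eq. (2.5) gives

$$z-\operatorname{tr}W\propto e^{-bt},\qquad \operatorname{Im}x^\dagger y\propto e^{-\gamma t},\qquad \dot u=\kappa|x|^2-bu,\quad u=\sigma z-\tfrac12|x|^2. \tag{4.3}$$

Since $x\not\to0$, we have $e^{bt}u\to\infty$. Thus $\sigma z\ge u>0$ at late times, $e^{-bt}=o(z)$ and $\limsup z>0$. By rels. (2.3) and (4.3), $W\ge-o(z)$ and $\operatorname{tr}W=z+o(z)$, so $|Z|=O(z)$. The condition $\mathcal K\to0$ now says

$$|(z-W)x|+|(z-W)y|=o(z)\,(|x|+|y|). \tag{4.4}$$

It follows that the eigenvalues of $W$ are $w_1=z+o(z)$ and $w_2=o(z)$, and that $\dot y=(r-z)x-y+o(z)$. We introduce

$$A=\frac{|x|^2}z,\quad B=\frac{\operatorname{Re}x^\dagger y}z,\quad C=\frac{|y|^2}z,\quad \alpha=\sigma-\frac A2,\quad \beta=r-\frac z2-\frac C2. \tag{4.5}$$

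Classically $\alpha z=H_2$ and $\beta z=\frac12r^2-H_1$, so $\alpha$ and $\beta$ encode the two Nambu Hamiltonians.

To bound these ratios we use a quadratic function $G$, of the kind familiar from the localization of classical Lorenz orbits [12,13]. In range (A) we take $G=\beta z$ and $\nu=1$. Then

$$\dot G+2\nu G=z\left[(2-b)r+(b-1)z\right]+o(z). \tag{4.6}$$

By rel. (2.1) the bracket is at least $r\min(b,2-b)-o(1)$.

In range (B) we take

$$\theta=\tfrac1{18},\quad \nu=\tfrac{14}9,\quad \hat r=r+\tfrac{38}{81},\quad \Theta=\tfrac7{780}\hat r,\quad s=\hat r-10\Theta=\tfrac{71}{78}\hat r,$$

$$v=y-\theta x,\qquad G=\hat rz-\tfrac12\left(|v|^2+z^2\right)-\Theta u .$$

Here $\dot v=(\hat r-z)x-\nu v+o(z)$, $\ \dot z=\operatorname{Re}x^\dagger v-\nu z-2\theta u$ and $\dot u=2\sigma(\kappa z-u)$. These give

$$\dot G+2\nu G=\tfrac u9\left(z+\tfrac25s\right)+o(z). \tag{4.7}$$

In both ranges $\dot G+2\nu G\ge-o(z)$, with $2\nu>b$. By rel. (4.3), for late times $t_0\le t'\le t$,

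$$u(t')\le e^{b(t-t')}u(t),\qquad \kappa\int_{t_0}^te^{-b(t-t')}|x|^2dt'\le u(t).$$

Hence $\int_{t_0}^te^{-2\nu(t-t')}z\,dt'=O(z(t))$, and integration gives $G\ge-o(z)$. This bounds $C$. As $A\le2\sigma$, it also bounds $B$. We have exactly

$$\dot z=(B-b)z,\qquad \dot\alpha=2\kappa(\sigma-\alpha)-\alpha B, \tag{4.8}$$

so $\liminf\alpha>0$. By rels. (4.6) and (4.7), the derivative of $G/z$ exceeds a positive constant whenever $|G/z|$ is small and $t$ is large. So $\liminf G/z>0$ as well.

Let $n_1,n_2$ be unit eigenvectors of $W$, with phases such that $n_i^\dagger\dot n_i=0$. From now on $x_i=n_i^\dagger x$ and $y_i=n_i^\dagger y$. Differentiating $Wn_2=w_2n_2$, we find

$$\dot x_2=\sigma(y_2-x_2)-\mu x_1,\qquad \dot y_2=\left(r-\tfrac{z+w_2}2\right)x_2-y_2-\mu y_1,\qquad \mu=\frac{x_1^*y_2+y_1^*x_2}{2(w_1-w_2)}.$$

By rel. (4.4), $x_2$ and $y_2$ are $o(\sqrt z)$, and by rel. (4.3), $\operatorname{Im}x^\dagger y=o(z)$. The bounded vector $\psi=\sqrt z\,(x_2,y_2)$ therefore solves the linear system

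$$\dot\psi=\left[\begin{pmatrix}-a_1&\alpha\\ \beta&-a_2\end{pmatrix}+o(1)\right]\psi,\qquad a_1=\sigma+\tfrac b2,\quad a_2=1+\tfrac b2. \tag{4.9}$$

Choose integers $T_k\to\infty$ with $z(T_k)$ bounded away from zero. An overline denotes the limit of averages over $[t_0,T_k]$. We pass to a subsequence on which all averages used below exist. Rel. (4.8) and Jensen's inequality give

$$\overline B=b,\qquad \overline{1/\alpha}=1/\kappa,\qquad \overline A\le b,\qquad \overline{AB}=2\sigma b-2\kappa\overline A. \tag{4.10}$$

**Decay of the bounded solution.** Consider any system of the form (4.9), allowing bounded time dependent $a_1,a_2$ with sum $\gamma+b$. Suppose that

$$\liminf\alpha>0,\qquad \liminf\beta>0,\qquad \left(\overline{\sqrt{\alpha\beta}}\right)^2>\overline{a_1}\;\overline{a_2}. \tag{4.11}$$

For any nonzero solution, $\varrho=\operatorname{Re}(\psi_1^*\psi_2)/|\psi|^2$ satisfies $\dot\varrho\ge K_1-K_2|\varrho|$ at late times, with constants $K_1,K_2>0$. So if $\varrho\ge0$ at one late time, the slope $\psi_2/\psi_1$ eventually stays in a compact part of the open right half plane. Its real part $p$ then satisfies

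$$\frac d{dt}\log|\psi_1|=\alpha p-a_1+o(1),\qquad \frac{\dot p}p\ge\frac\beta p+a_1-a_2-\alpha p+o(1).$$

Let $\chi=\lim T_k^{-1}\log|\psi(T_k)|$. Averaging gives $\chi+\overline{a_1}=\overline{\alpha p}>0$ and $\chi+\overline{a_2}\ge\overline{\beta/p}>0$. By the Cauchy-Schwarz inequality and rel. (4.11), their product exceeds $\overline{a_1}\,\overline{a_2}$. Hence $\chi>0$.

A nonzero bounded solution must therefore have $\varrho<0$ at all late times. Its angle with a growing solution, as complex lines, is then bounded below. By Liouville's formula the determinant of the two has modulus $e^{-(\gamma+b+o(1))t}$. For our solution this means that, for some $\delta>0$ and all large $k$,

$$|x_2(T_k)|+|y_2(T_k)|\le e^{-(\gamma+b+\delta)T_k}. \tag{4.12}$$

It remains to verify rel. (4.11).

**Range (A).** Here $\beta=G/z$ is bounded below. Averaging $\dot G/G$ in rel. (4.6) gives $\overline{1/\beta}\le2/\left(r\min(b,2-b)\right)$. By the Jensen and Cauchy-Schwarz inequalities,

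$$\left(\overline{\sqrt{\alpha\beta}}\right)^2\ge\left(\overline{1/\alpha}\;\overline{1/\beta}\right)^{-1}\ge\tfrac12\kappa r\min(b,2-b)>a_1a_2 .$$

**Range (B) with $r\ge12$.** Now $\beta$ may be negative. We replace $\psi_2$ by $\psi_2-p_0\psi_1$, where

$$\tau=\sqrt{\hat r}>3.53,\qquad p_0=\sqrt{\Theta+\tau/40}.$$

This preserves the form (4.9), the entry $\alpha$ and the sum $a_1+a_2=41/3$. It replaces $\beta$ by $\beta'=\beta+9p_0-p_0^2\alpha$.

Put $f=G/u$, $\ \hat B=B-\theta A$ and $\hat C=|v|^2/z$. Since $G>0$, we have $\hat B^2\le A\hat C\le A(2\hat r-z)$. The definitions give $\beta=\alpha f+(\Theta+\theta^2)\alpha-\frac12-\theta\hat B$. Completing the square in $\sqrt A$, we get

$$\beta'-\alpha f\ \ge\ 9p_0-\tfrac12-\tfrac\tau{40}\left(10-\tfrac A2\right)-\theta\tau\sqrt{2A}\ \ge\ 9\sqrt{\tfrac{7\tau^2}{780}+\tfrac\tau{40}}-\tfrac12-\tfrac{121}{324}\tau\ >\ 2.2 . \tag{4.13}$$

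The last inequality holds at $\tau=3.53$, and the expression increases with $\tau$ because $9\sqrt{7/780}>121/324$.

To estimate $f$ on average, we start from

$$\frac{d\hat B}{dt}=\sigma\hat C+(\hat r-z)A-(\gamma-b)\hat B-B\hat B+o(1),\qquad B\hat B\le A(2\hat r-z)+\theta AB .$$

Averaging with rel. (4.10) gives $\sigma\overline{\hat C}\le b(\hat r+\theta b+\gamma-b)$. Since $\hat r>12.4$, this implies $\overline{\hat C}\le\frac4{15}(\hat r+8.5)<s/2$. So $\phi=\hat C/2s$ has average at most $\frac14$.

From $\alpha f=\hat r-\frac12(z+\hat C)-\Theta\alpha$ and $\alpha\le10$ we obtain

$$F:=z+20f+\tfrac25s\ \ge\ \tfrac25s\left[1+5\max(1-\phi,0)\right].$$

By concavity, the fifth root of the bracket is at least $6^{1/5}(1-\phi)+\phi$. The average of this is at least $\frac34 6^{1/5}+\frac14>4^{1/5}$. On the other hand, averaging $\dot G/G$ in rel. (4.7) gives $\overline{F/f}=28+20=48$. Hölder's inequality now yields

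$$\frac{8s}5<\left(\overline{F^{1/5}}\right)^5\le\left(\overline{\alpha\sqrt f}\right)^2\left(\overline{1/\alpha}\right)^2\overline{F/f}=\frac{48}{\kappa^2}\left(\overline{\alpha\sqrt f}\right)^2. \tag{4.14}$$

We combine rels. (4.13) and (4.14) by Minkowski's inequality. Using $\overline{\sqrt\alpha}\ge\sqrt\kappa$, $\ \kappa=26/3$ and $s>11.35$,

$$\left(\overline{\sqrt{\alpha\beta'}}\right)^2\ge\left(\overline{\alpha\sqrt f}\right)^2+2.2\left(\overline{\sqrt\alpha}\right)^2\ge\frac{\kappa^2s}{30}+2.2\,\kappa>47>\left(\frac{41}6\right)^2\ge\overline{a_1}\;\overline{a_2}.$$

This is rel. (4.11) for the transformed system.

**Range (B) with $r_*<r\le12$.** Here we use a theorem of Parker [14], proved with validated computation. For $\sigma=10$, $b=8/3$ and each $r\in[0,12]$, there is a polynomial $\Phi(x,y,z)$ whose derivative along the classical Lorenz flow is at least $(y-x)^2$.

A commuting triple of any size evolves as $N$ classical solutions in a fixed basis. So $\operatorname{tr}\Phi(X,Y,Z)$ increases strictly along every nonconstant commuting orbit that is bounded for all $t\in R$. It takes finitely many values at the critical points.

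A strict Lyapunov function with finitely many critical values confines every compact internally chain transitive set to the critical points [15, Prop. 6.4]. The limit set of a bounded solution is such a set. Hence every decohering solution, for any $N$, converges to the set of critical points.

For our solution this gives $\alpha\to\kappa$ and $\beta\to\frac12(r+1-b)>0$. Then $\alpha\beta-a_1a_2\to\frac\kappa2(r-r_*)>0$, and rel. (4.11) holds again.

**The volume count.** Fix an integer $L\ge1$ and a rational $\delta>0$. Let $\mathcal U_n$ be the set of points of the sector with norm at most $L$ and

$$|x_2|+|y_2|\le e^{-(\gamma+b+\delta)n},\qquad |z-\operatorname{tr}W|\le Le^{-bn}.$$

At fixed $W$ the passage to its eigenbasis is unitary. Since $x_2,y_2$ account for four real dimensions, $\mathcal U_n$ has volume $O(e^{-(4\gamma+5b+4\delta)n})$.

The flow (2.5) has constant divergence $-(4\gamma+5b)$. The initial data that lie in $\mathcal U_n$ at time $n$ thus have volume $O(e^{-4\delta n})$. By the Borel-Cantelli lemma, those that do so for infinitely many $n$ form a null set. By rels. (4.3) and (4.12), our solution belongs to one of these countably many null sets. The stable manifold of the origin is null too.

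**Fuzzy ellipsoids.** By cyclicity of the trace, $I=\operatorname{tr}Z[X,Y]$ obeys $\dot I=-(\gamma+b)I$. The spin one data (2.4) have $I\ne0$ and $\operatorname{Im}x^\dagger y=0$. Along their orbits

$$|I(0)|\,e^{-(\gamma+b)t}=2(w_1-w_2)\,|\operatorname{Im}x_2^*y_2| ,$$

which is incompatible with rel. (4.12).

These orbits cannot converge to the origin either. There the negative eigenvalue of the $(x,y)$ equations is less than $-\gamma$. Convergence would give $I=O(e^{-2\gamma t})$, which is impossible since $\gamma>b$. We have reached our second main result.

> **Let $\sigma=10$, $b=8/3$, or let $b=1$, $\sigma>\frac12$. In the spin one sector the parabola $r=r_*\epsilon^2$ separates two regimes.**
>
> - **For $\epsilon^2<r<r_*\epsilon^2$, $\mathcal K\to0$ on a nonempty open set of initial data.**
> - **For every $r>r_*\epsilon^2$, $\limsup_{t\to\infty}\mathcal K>0$ for Lebesgue almost all initial data, and for every fuzzy ellipsoid (2.4).**
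>
> **The second statement also holds throughout range (A), with $r/\epsilon^2$ in place of $r$.**

In the window $r_*<r\le12$ of range (B), the failure of decoherence extends to every sector with $n_+>n_-\ge1$, and so to every integer spin. We saw that a decohering solution converges to the critical points. In a sector these form finitely many orbits of $U(n_+)\times U(n_-)$.

Each of these orbits has a positive eigenvalue within the sector. This is clear at the origin. At any other critical point, $n_+>n_-$ forces $X$ to have a null vector with $J=+1$. Together with a pair of eigenvectors for $\pm c$ exchanged by $J$, it spans a spin one block, to which rel. (2.6) applies.

Near a compact group orbit, an equivariant flow is a motion along the group composed with a flow on a normal slice [16]. The points of a slice that remain near the orbit lie in a center-stable manifold, which here has positive codimension. By Fubini's theorem and a countable union over entry times, almost no solution in the sector decoheres. This statement concerns the unnormalized commutators.

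Table 1 collects the results at the standard parameters.

**Table 1.** $(r$-$\epsilon)$ roadmap of decoherence for $\sigma=10$, $b=8/3$.

| $r/\epsilon^2$ | Matrices | Behaviour |
|---|---|---|
| $(1,\ 101/13)$ | spin one sector | an open set of solutions decoheres |
| $(101/13,\ \infty)$ | all $N\ge3$ | periodic solutions with constant $[X,Y]\neq0$ |
| $(101/13,\ \infty)$ | spin one sector | $\mathcal K\not\to0$ almost everywhere |
| $(101/13,\ 12]$ | all sectors $n_+>n_-\ge1$ | almost no solution decoheres |

## 5 Conclusions-Open Problems

The scaling relation of [2] foliates the $r$-$\epsilon$ plane by parabolas of equivalent systems. We have shown that in the matrix system one of them, $r=r_*\epsilon^2$, governs the loss of noncommutativity. At weak dissipation it is the exact boundary of the region in which all solutions decohere, independently of $N\ge3$.

This answers the question about decoherence raised in [2]. For $N\ge3$, lowering $\epsilon$ produces solutions that never decohere precisely when $2\sigma>b$. At $\sigma=10$, $b=8/3$, $r=28$ they exist for all $\epsilon<\sqrt{364/101}\approx1.9$, which includes the usual value $\epsilon=1$.

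Several questions remain open:

- We have not proved that rel. (3.12) is sufficient for all parameters. In particular we have not proved it for the standard ones with $r\le\frac{101}{13}\epsilon^2$.
- The almost everywhere statements concern invariant sectors, which have measure zero in the full phase space. They do not conflict with the decoherence reported in [6], and they do not decide whether an open set of unrestricted data avoids it.
- For $r>12\epsilon^2$, and in range (A), we control the normalized commutator. The unnormalized ones could still tend to zero along orbits that accumulate at the origin.
- We have not shown that the persistent noncommuting motion is itself chaotic, which is the remaining step toward a quantum Lorenz attractor.
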